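\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Ct}{\widetilde{\mathcal{C}}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\toP}{\stackrel{\mathbb{P}}{\longrightarrow}}

\title{A short proof of the law of large numbers for color-avoiding percolation in edge-colored Erd\H{o}s--R\'{e}nyi graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We revisit color-avoiding bond percolation on sparse edge-colored Erd\H{o}s--R\'{e}nyi graphs, where two vertices belong to the same component if no single color separates them. R\'{a}th, Varga, Fekete and Molontay showed that the density of the largest component and the density of the components of each fixed size converge to probabilities defined by a branching process. Lichev and Schapira removed their restriction on the color densities.

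We give a short, self-contained proof of the unrestricted theorem. Its main step is deterministic: moving one vertex changes the number of blocks of a given size in a partition by at most two. The proof quotes no theorem about random graphs, and it treats the largest and the small components, in all regimes of the parameters, by the same argument.
\end{abstract}

\section{Introduction} \label{section:intro}

Classical percolation describes a network whose links fail independently. In many networks, however, whole groups of links fail together, for instance because they have the same owner. Color-avoiding percolation models this by giving each group a color and asking which vertices can still communicate whichever color is lost.

Krause, Danziger and Zlati\'{c}~\cite{KDZ16,KDZ17} introduced the model for colored vertices, and Kadovi\'{c} et al.~\cite{KKCZ} considered colored edges. For algorithmic aspects, see~\cite{MV,FMV}.

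In~\cite{RVFM}, R\'{a}th, Varga, Fekete and Molontay proved a law of large numbers for the sizes of the color-avoiding components of an Erd\H{o}s--R\'{e}nyi graph with $k$ colors; see also~\cite{FMRV}. They assumed that any $k-2$ colors together are subcritical. Their proof explores the graph according to the order in which colors appear, establishes the asymptotic independence of certain vertex types, and then sums over the possible neighborhoods of a vertex.

In~\cite{LS}, Lichev and Schapira gave a much shorter proof, valid for all color densities, along with finer results on the largest component when it is not giant. This is the closest earlier work, and the simplest earlier proof that we know of. It takes as known both the local convergence of Erd\H{o}s--R\'{e}nyi graphs and the classical theory of their giant component.

In this paper, we simplify the proof further. As in both earlier proofs, we compare the graph with a branching process. The obstacle is that the color-avoiding component of a vertex is not determined by its neighborhood. We get around it by counting components instead of following the component of a given vertex. For each removed color, merge all components with at least $m$ vertices into the largest one. The resulting partition can be studied locally. If the merging moves $b$ vertices, then the number of blocks of each size changes by at most $2b$ and the largest block size by at most $b$, \emph{whatever the value of $m$} (Lemma~\ref{lemma:merging}). Both parts of the theorem then follow from $b=o(n)$, with the single cutoff $m=\lceil\sqrt{\log n}\,\rceil$.

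This argument needs very little from the random graph: a birthday estimate, and a \emph{lower} bound on the largest ordinary component. We prove both from one construction. We need no estimate on second-largest, critical or subcritical components, no Kesten--Stigum theorem and no correlation inequality. Beyond elementary probability, we quote only Hoeffding's inequality and L\'{e}vy's zero--one law.

The reduction in Lemma~\ref{lemma:merging} is our contribution; the other ingredients adapt known ideas. Coupling through a randomly labeled branching process is the method of Norros and Reittu~\cite{NR}. The binomial count in Lemma~\ref{lemma:giant} goes back at least to Karp~\cite{Karp}, and Krivelevich and Sudakov~\cite{KS} likewise find a large component as a long uninterrupted stretch of a search. The principle that almost all vertices in large components lie in the giant is developed in general by van der Hofstad~\cite{vdH}. The second case of Lemma~\ref{lemma:tree} shortens the argument of~\cite[Lemma~5.1.1]{RVFM}.

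Section~\ref{section:main} contains the definitions and the theorem, and Section~\ref{section:notation} introduces the cutoff. Section~\ref{section:connection} proves the two facts about the random graph, and Section~\ref{section:convergence} deduces the theorem. Section~\ref{section:open} poses a question. The Appendix concerns a convention in~\cite{RVFM} and is not used in the proof.

\section{Statement of the main result} \label{section:main}

We write $\mathbb{N}_+=\{1,2,\ldots\}$ and $[n]=\{1,\ldots,n\}$. The number of colors $k\in\mathbb{N}_+$ and the positive color densities $\lambda_1,\ldots,\lambda_k$ are fixed throughout.

\begin{definition}[Clusters and color-avoiding components]
An \emph{edge-colored graph} $G$ consists of a vertex set $V$ and sets $E_1,\ldots,E_k\subseteq\binom{V}{2}$, not necessarily disjoint, where $E_i$ holds the edges of color $i$. The \emph{$i$-avoiding cluster} $\C_i(v)$ is the vertex set of the component of $v$ in the graph $\big(V,\bigcup_{j\ne i}E_j\big)$. The \emph{color-avoiding component} of $v$ is
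\[ \Ct(v)=\Ct(v,G)=\C_1(v)\cap\cdots\cap\C_k(v). \]
For finite $G$, let $f_\ell(G)$ be the fraction of vertices $v$ with $|\Ct(v)|=\ell$.
\end{definition}

\begin{definition}[Edge-colored Erd\H{o}s--R\'{e}nyi (ECER) graph]
The \emph{ECER graph} $G_n$ has vertex set $[n]$. Each pair belongs to $E_i$ with probability $1-\e^{-\lambda_i/n}$, independently over all pairs and colors.
\end{definition}

\begin{definition}[Edge-colored branching process (ECBP) tree]
The \emph{ECBP tree} $G_\infty$ grows from a root $r$. Each vertex has a $\mathrm{POI}(\lambda_i)$ number of children attached by edges of color $i$, independently over all vertices and colors.
\end{definition}

\begin{definition}[Friends of the root] \label{def:friends}
A vertex $v$ of $G_\infty$ is a \emph{friend} of $r$ if, for every $i\in[k]$, the clusters $\C_i(r)$ and $\C_i(v)$ are equal or are both infinite. Let $\Ct^*(r)$ be the set of friends of $r$, and put
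\[ f^*_\ell=\PP\big(|\Ct^*(r)|=\ell\big),\qquad \ell\in\mathbb{N}_+\cup\{\infty\}. \]
\end{definition}

This is the notion of friendship used in~\cite{LS}. The wording of~\cite[Definition~2.9]{RVFM} also requires $v$ to reach infinity through its own descendants. We show in the Appendix that this requirement either leaves all the numbers $f^*_\ell$ unchanged or makes the theorem false, so it has to be dropped.

\begin{theorem}[Convergence of component size densities] \label{thm:main}
For all $k\in\mathbb{N}_+$ and $\lambda_1,\ldots,\lambda_k>0$, as $n\to\infty$,
\[ \frac1n\max_{v\in[n]}\big|\Ct(v,G_n)\big|\toP f^*_\infty
\qquad\text{and}\qquad
f_\ell(G_n)\toP f^*_\ell\quad\text{for every }\ell\in\mathbb{N}_+. \]
\end{theorem}

This is~\cite[Theorem~2.15]{RVFM} without its Assumption~2.14; compare \cite[Theorem~1.1(i) and Proposition~1.2]{LS}. We prove it in Section~\ref{section:convergence}.

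\section{Notation} \label{section:notation}

Distances are measured using edges of all colors. The \emph{ball} $B_d(v)$ is the edge-colored graph, rooted at $v$, formed by the edges that have an endpoint at distance less than $d$ from $v$. We write $\theta_i=\PP\big(|\C_i(r)|=\infty\big)$.

The central definition replaces ``infinite'' in Definition~\ref{def:friends} by ``of size at least $m$''. It applies to finite graphs and to $G_\infty$ alike.

\begin{definition}[Friends with cutoff $m$]
Let $m\in\mathbb{N}_+$. A cluster is \emph{large} if it has at least $m$ vertices, and \emph{small} otherwise. Vertices $v,w$ are \emph{$m$-friends} if, for every $i\in[k]$, the clusters $\C_i(v)$ and $\C_i(w)$ are equal or are both large. The \emph{core} is the set of vertices whose $k$ clusters are all large. Put
\[ X_m(v)=\begin{cases}\infty&\text{if $v$ is in the core,}\\ \text{the number of $m$-friends of $v$}&\text{otherwise.}\end{cases} \]
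\end{definition}

Being $m$-friends is an equivalence relation. The core, if nonempty, is one of its classes. Every other class lies inside a small cluster, so it has fewer than $m$ vertices.

\begin{claim}[Locality] \label{claim:local}
The ball $B_{2m}(v)$ determines $X_m(v)$ and which clusters of $v$ are large.
\end{claim}
\begin{proof}
Searching $\C_i(w)$ to depth $m$ either exhausts it or finds more than $m$ vertices. So $B_m(w)$ tells us whether $\C_i(w)$ is large, and identifies it if it is small. If $v$ has a small cluster, then only the vertices $w$ of that cluster can be $m$-friends of $v$. They lie at distance less than $m$ from $v$, so $B_m(w)\subseteq B_{2m}(v)$.
\end{proof}

We use two standard results. \emph{Hoeffding's inequality}~\cite{Hoeffding} states that for $\eta>0$, a $\mathrm{BIN}(n,q)$ variable is at least $(q+\eta)n$ with probability at most $\e^{-2\eta^2n}$. \emph{L\'{e}vy's zero--one law}~\cite[Chapter~14]{Williams} states that if $(\mathcal{F}_d)$ is a filtration and $A\in\sigma(\bigcup_d\mathcal{F}_d)$, then $\PP(A\mid\mathcal{F}_d)$ tends almost surely to the indicator of $A$.

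\section{From ECER graphs to ECBP trees} \label{section:connection}

This section contains everything that we need to know about $G_n$. We first describe a way of generating it, and then run this construction in two different orders.

\subsection{Exploration}

A \emph{volley} consists of a $\mathrm{POI}(\lambda_i)$ number of arrows of each color $i$, each with a uniform target in $[n]$, all choices being independent. By Poisson splitting, the numbers of arrows with color $i$ and target $w$ are independent $\mathrm{POI}(\lambda_i/n)$ variables.

Take $n$ independent volleys. At step $t\in[n]$, choose a vertex $v_t\notin\{v_1,\ldots,v_{t-1}\}$ by any rule that depends only on the past, and let it \emph{fire} the $t$-th volley. This means that we join $v_t$ by an edge of color $i$ to each $w\notin\{v_1,\ldots,v_t\}$ hit by an arrow of color $i$ in this volley. Every pair is decided exactly once, when the first of its two vertices fires. It then receives color $i$ with probability $1-\e^{-\lambda_i/n}$, independently of the past and of the other decisions. Whatever the rule, the resulting graph therefore has the law of $G_n$.

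\subsection{Local properties}

\begin{lemma}[Density of a local property] \label{lemma:local}
Let $d=d(n)=o(\log n)$, and let $P_n$ be a property of a vertex $v$ that depends only on the isomorphism type of $B_d(v)$. If $\PP(r\text{ has }P_n\text{ in }G_\infty)\to q$, then the fraction of vertices of $G_n$ having $P_n$ tends to $q$ in probability.
\end{lemma}
\begin{proof}
Take two independent ECBP trees, cut off at depth $d$. Label their roots $1$ and $2$, and give the other vertices independent uniform labels from $[n]$. The total number $N$ of vertices has mean at most $2(1+\lambda_1+\cdots+\lambda_k)^d=n^{o(1)}$. Hence the probability that two labels coincide is at most
\[ \PP(N>n^{1/3})+n^{2/3}/n=o(1). \]

The colors and labels of the children of a tree vertex form a volley. Go through the tree vertices of depth less than $d$ in breadth-first order, and let the label of each fire the volley of its children. When a repeated label is revealed or the list ends, finish the exploration with new volleys. If all labels are distinct, then the edges of $G_n$ at the labels on the list are exactly the tree edges. In that case $B_d(1)$ and $B_d(2)$ are isomorphic to the two trees.

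Thus vertex $1$ has $P_n$ with probability $q+o(1)$, and both $1$ and $2$ have it with probability $q^2+o(1)$. By symmetry, the fraction in question has mean $q+o(1)$ and second moment $q^2+o(1)$, so Chebyshev's inequality applies.
\end{proof}

\subsection{One large cluster}

\begin{lemma}[Lower bound on the largest cluster] \label{lemma:giant}
Let $i\in[k]$ and $\varepsilon>0$. With probability tending to $1$, some $i$-avoiding cluster of $G_n$ has at least $(\theta_i-3\varepsilon)n$ vertices.
\end{lemma}
\begin{proof}
We may assume $\theta_i>3\varepsilon$. Put $\mu=\sum_{j\ne i}\lambda_j$. Conditioning on the children of $r$ gives $1-\theta_i=\e^{-\mu\theta_i}$. So the strictly concave function $1-x-\e^{-\mu x}$ vanishes at $0$ and at $\theta_i$, and it is at least some $\eta>0$ on the interval $J=[\varepsilon,\theta_i-\varepsilon]$.

Whenever possible, choose $v_t$ among the vertices joined to $\{v_1,\ldots,v_{t-1}\}$ by an edge of a color other than $i$. Then $v_1,\ldots,v_n$ lists the $i$-avoiding clusters one after another. Let $Y_t$ be the number of elements of $[n]$ that are not hit by any arrow of a color other than $i$ in the first $t$ volleys. Then $Y_t\sim\mathrm{BIN}(n,\e^{-\mu t/n})$. If a cluster ends at step $t$, then $Y_t\ge n-t$. For $t/n\in J$ we have $n-t\ge(\e^{-\mu t/n}+\eta)n$, so this has probability at most $\e^{-2\eta^2n}$ by Hoeffding's inequality.

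With probability at least $1-n\e^{-2\eta^2n}$, therefore, all $v_t$ with $t/n\in J$ lie in one cluster. There are at least $(\theta_i-2\varepsilon)n-1$ of them.
\end{proof}

\section{Convergence of the component size densities} \label{section:convergence}

We now show that the cutoff has little effect, first in finite graphs and then in the tree. Theorem~\ref{thm:main} follows by combining the two statements.

\subsection{The cutoff in a finite graph}

\begin{lemma}[Merging the large clusters] \label{lemma:merging}
Let $G$ be any edge-colored graph on $n$ vertices, and let $m\in\mathbb{N}_+$. Let $U_i$ be an $i$-avoiding cluster of maximum size, let $L_i$ be the union of the large $i$-avoiding clusters, and put
\[ b=\sum_{i\in[k]}|L_i\setminus U_i|,\qquad n_\ell=\big|\{v:X_m(v)=\ell\}\big|\quad(\ell\in\mathbb{N}_+\cup\{\infty\}). \]
Then, for every $\ell\in\mathbb{N}_+$,
\[ \Big|\max_v|\Ct(v)|-n_\infty\Big|\le b+m
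\qquad\text{and}\qquad
\big|nf_\ell(G)-n_\ell\big|\le(2b+1)\ell. \]
\end{lemma}
\begin{proof}
Put each vertex $v$ in a box with address $(\C_1(v),\ldots,\C_k(v))$. The nonempty boxes are the color-avoiding components. Now, in the address of each vertex and for each $i$, replace the $i$-th entry by $U_i$ if that entry is large. This moves at most $b$ vertices. Since $U_i$ is large whenever some $i$-avoiding cluster is, the nonempty boxes are now the classes of $m$-friends.

Moving one vertex affects two boxes. It changes the size of the fullest box by at most $1$, and the number of boxes of size $\ell$ by at most $2$. In total, the size of the fullest box changes by at most $b$, and the number of vertices in boxes of size $\ell$ by at most $2b\ell$. After the moves, the first quantity lies between $n_\infty$ and $n_\infty+m$. The second is $n_\ell$, or $n_\ell+\ell$ if the core happens to have size $\ell$.
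\end{proof}

\subsection{The cutoff in the tree}

\begin{lemma}[Removing the cutoff] \label{lemma:tree}
In $G_\infty$, almost surely $X_m(r)=|\Ct^*(r)|$ for all sufficiently large $m$.
\end{lemma}
\begin{proof}
\textit{Case 1:} $r$ has a finite cluster $K$. Let $m$ exceed the sizes of the finitely many finite clusters that meet $K$. For the clusters of vertices of $K$, ``large'' then means ``infinite''. All friends and all $m$-friends of $r$ lie in $K$, so they are the same vertices.

\textit{Case 2:} all clusters of $r$ are infinite. Then $X_m(r)=\infty$ for every $m$, and we must find infinitely many friends. We may assume that this case has probability $a>0$. Call $v$ \emph{good} if all its clusters are infinite within the subtree formed by $v$ and its descendants. In the present case, good vertices are friends of $r$.

Let $A_j$ be the event that some vertex of depth at least $j$ is good, and let $\mathcal{F}_d$ be generated by the tree up to depth $d$. Given $\mathcal{F}_d$, each vertex of depth $d$ is good with probability $a$. So if the tree is infinite, then $\PP(A_j\mid\mathcal{F}_d)\ge a$ for all $d\ge j$. By L\'{e}vy's zero--one law, almost surely on this event every $A_j$ occurs, and there are infinitely many good vertices.
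\end{proof}

\subsection{Proof of the theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Use the notation of Lemma~\ref{lemma:merging} with $G=G_n$ and $m=\lceil\sqrt{\log n}\,\rceil$. As $m\to\infty$, we have $\PP(|\C_i(r)|\ge m)\to\theta_i$, and Lemma~\ref{lemma:tree} gives $\PP(X_m(r)=\ell)\to f^*_\ell$. By Claim~\ref{claim:local} and Lemma~\ref{lemma:local} with $d=2m$,
\[ \frac{|L_i|}{n}\toP\theta_i\quad(i\in[k]),\qquad \frac{n_\ell}{n}\toP f^*_\ell\quad(\ell\in\mathbb{N}_+\cup\{\infty\}). \]
The set $L_i$ is empty or contains $U_i$, so $|L_i\setminus U_i|=\max\{|L_i|-|U_i|,0\}$. The first limit and Lemma~\ref{lemma:giant} thus give $b/n\toP0$. Dividing the two inequalities of Lemma~\ref{lemma:merging} by $n$ and using the second limit proves the theorem.
\end{proof}

\section{Open questions} \label{section:open}

Lemma~\ref{lemma:merging} holds for every finite edge-colored graph, so it may also help with the configuration model proposed in~\cite[Section~8]{RVFM}. For ECER graphs, our slowly growing cutoff is too crude to address the following.

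\begin{question}[Fluctuations]
For which color densities does $\sqrt{n}\,\big(f_\ell(G_n)-f^*_\ell\big)$ converge in distribution to a normal law?
\end{question}

\appendix
\section*{Appendix}

Let $D\subseteq\Ct^*(r)$ be the set obtained from Definition~\ref{def:friends} if a cluster of $v$ counts as infinite only when it contains an infinite path from $v$ through descendants of $v$. This is the literal reading of~\cite[Definition~2.9]{RVFM}. We compare $|D|$ with $|\Ct^*(r)|$.

If all clusters of $r$ are infinite, then $D$ contains the good vertices from the proof of Lemma~\ref{lemma:tree}, so both sets are almost surely infinite. Otherwise both are finite. Hence the two readings always give the same $f^*_\infty$.

Suppose that all clusters of $r$, except possibly $\C_i(r)$, are finite. The path from $r$ to a friend $v\ne r$ then uses only color $i$. So $\C_i(v)$ lies in the subtree of $v$, and $v\in D$. Consequently, the two readings give the same $f^*_\ell$ for every $\ell$ if $k\le2$ or if at most one $\theta_i$ is positive.

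In the remaining case we have $k\ge3$ and, say, $\theta_1,\theta_2>0$. An example satisfying Assumption~2.14 of~\cite{RVFM} is $k=3$ with all $\lambda_i=3/4$. With positive probability, all of the following hold:
\begin{itemize}
\item $\C_3(r)$ is a path $r,x,y,z$ whose edges have colors $1,2,1$, in this order;
\item $z$ is the only child of $y$;
\item each of $r,x,z$ has two children attached by color $3$, one starting an infinite descending path that avoids color $1$, the other starting one that avoids color $2$.
\end{itemize}
Then $\C_1(y)\ni x$ and $\C_2(y)\ni z$ are infinite, as are $\C_1(r)$ and $\C_2(r)$, while $y\in\C_j(r)$ for $j\ge3$. So $y\in\Ct^*(r)$. However, $y\notin D$, because color $1$ separates $y$ both from $r$ and from its descendants. Thus $|D|<|\Ct^*(r)|\le4$ with positive probability. Since $D\subseteq\Ct^*(r)$ always, $\PP(|D|=\ell)\ne f^*_\ell$ for some $\ell\le3$. By Theorem~\ref{thm:main}, $\PP(|D|=\ell)$ is then not the limit of $f_\ell(G_n)$.

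This is a matter of wording in~\cite{RVFM}: Case~2.2 in the proof of Lemma~4.3.4 there already lets a vertex reach infinity through vertices that need not be its descendants.

\end{document}
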